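\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Integrability and synchronization in a singular Kuramoto model]{Complete integrability and the synchronization transition in a critical singular Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the critical regime of the singular Kuramoto model the interaction kernel jumps at the origin, trajectories are understood in Filippov's sense, and oscillators may stick together in finite time. We show that this regime contains an exactly solvable model of synchronization, the one with the sawtooth kernel.

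For every number $N$ of oscillators, every coupling strength $K$ and all natural frequencies, almost all initial phases lead in finite time to the same explicit clusters. The motion of these clusters is conjugate to a linear flow on a torus, with explicit frequencies. The proof rests on a complete family of conserved quantities indexed by the roots of a Bethe-type equation. As a consequence we obtain the synchronization transition for the deterministic system, with $t\to\infty$ first and $N\to\infty$ afterwards. For any distribution $g$ of natural frequencies it occurs at $K_*=1/(2\|g\|_\infty)$. For even unimodal $g$ we compute the locked fraction, the order parameter and the effective frequencies in closed form. The incoherent solution of the kinetic equation is spectrally stable up to $2K_*$, so the mean-field stability analysis misses this transition.
\end{abstract}

\maketitle

\tableofcontents

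\section{Introduction}

Populations of pacemaker cells, neurons or Josephson junctions can settle on a common rhythm although each member prefers a different one. Kuramoto \cite{Ku} explained this as a phase transition in the system
\begin{equation}\label{E-model}
\dot\theta_i=\Omega_i+\frac KN\sum_{j=1}^N h(\theta_j-\theta_i),\qquad i=1,\ldots,N,
\end{equation}
with $h=\sin$. He predicted a critical coupling above which a macroscopic group of oscillators locks, and he computed the size of this group, the order parameter and the effective frequencies. See \cite{A,S} for surveys and \cite{Da} for general kernels.

These predictions concern the long-time behavior of a large but finite population. The rigorous theory of the transition lets $N\to\infty$ first and then studies the kinetic equation
\begin{equation}\label{E-kinetic}
\frac{\partial f}{\partial t}+\frac{\partial}{\partial\theta}\big((\Omega-K\,h*\rho)f\big)=0,\qquad \rho=\int f\,d\Omega,
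\end{equation}
see \cite{SM,Ch,Di,FGG,DFG}. Its relation with the finite system at infinite time is one of the problems raised in \cite{S}. For fixed $N$, phase locking from generic data is known at strong coupling \cite{HKR,MP}. The review \cite{DF} records the absence of rigorous results when coupling and heterogeneity are in balance, a regime where simulations show chaos \cite{PMT}. The classical exact reductions do not reach this regime: the one in \cite{WS} needs identical frequencies, while \cite{OA,BPRS} concern the continuum limit.

Park, Poyato and Soler \cite{PPS} derived from Hebbian learning the singular kernels $h(\theta)=\sin\theta/|\theta|_o^{2\alpha}$, where $|\theta|_o$ is the distance from $\theta$ to $2\pi\Z$. In the \emph{critical} regime $\alpha=\frac12$ the kernel jumps from $-1$ to $1$ at the origin. Solutions are then taken in Filippov's sense, and colliding oscillators stick together if their natural frequencies are close enough. Poyato \cite{P} constructed the corresponding solutions to \eqref{E-kinetic}, proved the mean-field limit on bounded time intervals, and obtained finite-time synchronization for identical oscillators in a half circle. These works leave open which clusters actually emerge from general data with non-identical frequencies, and whether a macroscopic one does.

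This paper answers both questions for the critical kernel that is affine between its jumps,
\begin{equation}\label{E-kernel}
h(\theta)=1-\frac\theta\pi\quad\text{for }\theta\in(0,2\pi),\qquad h(\theta+2\pi)=h(\theta).
\end{equation}
It has the same jump as $\sin\theta/|\theta|_o$. It is also of Hebbian type, since $h(\theta)/\sin\theta$ decreases with $|\theta|_o$ and behaves like $1/|\theta|_o$ at the origin. Coherence will be measured by
\begin{equation}\label{E-order}
R^2:=\frac6{\pi^2}\sum_{k\ge1}\frac{|Z_k|^2}{k^2}=1-\frac3{\pi N^2}\sum_{i,j}W(\theta_i-\theta_j),\qquad Z_k:=\frac1N\sum_j e^{ik\theta_j},
\end{equation}
where $W(\theta)=|\theta|_o-|\theta|_o^2/2\pi$ is the primitive of $h$. Thus $R\in[0,1]$, and $R^2$ is an affine function of the interaction energy, as $|Z_1|^2$ is for the sine kernel.

Our first result is the exact solution of the finite system (Theorems \ref{T-integrable} and \ref{T-main}). Assign to a group with mass $m$ and mean natural frequency $\omega$ the interval $[\omega-Km,\omega+Km]$. Start from single oscillators and join two groups whenever their intervals meet. This ends with groups of masses $m_k$, mean frequencies $\omega_k$ and disjoint intervals $[a_k,b_k]$, $k=1,\ldots,n$. For almost all initial phases, exactly these groups become clusters in finite time. From then on the flow is conjugate to a translation on $\T^n$. Its frequencies $\nu_1<\cdots<\nu_n$ solve the linear system
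$$
\sum_k\nu_k\log\frac{\lambda_j-a_k}{\lambda_j-b_k}=-2K\quad(1\le j\le n-1),\qquad \sum_k m_k\nu_k=\sum_k m_k\omega_k,
$$
where the $\lambda_j$ are the roots of $\prod_k\frac{\lambda-a_k}{\lambda-b_k}=1$. No condition is imposed on $N$, $K$ or the $\Omega_i$.

Our second result is the phase transition (Theorems \ref{T-threshold} and \ref{T-unimodal}). Suppose that the natural frequencies are asymptotically distributed according to $g$, and let $t\to\infty$ before $N\to\infty$. Then the population is incoherent below
$$
K_*:=\frac1{2\|g\|_\infty},
$$
and a macroscopic cluster forms above $K_*$. If $g$ is even and unimodal, that cluster is unique and its mass is the positive solution of $m=\int_{-Km}^{Km}g$. The order parameter and all effective frequencies are then given by explicit integrals. We are not aware of another model of the form \eqref{E-model} in the literature whose transition has been derived in this order of limits.

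Our third result is that the order of the limits matters (Proposition \ref{P-kinetic}). The incoherent solution to \eqref{E-kinetic} has no growing mode for $K<2K_*$, and finite systems with random phases follow it on bounded time intervals. Yet for $K_*<K<2K_*$ almost every trajectory of every large system eventually builds a macroscopic cluster.

Let us comment on the method and on its sources. The stability estimate and the sticking condition in Section \ref{S-clusters} are those of \cite{PPS,P}. The partition described above also gives the clusters of attracting agents on the real line \cite{DA,HPZ}, and its continuum version is a partial balayage \cite{GS}. On the line, agents with different velocities separate forever. On the circle they keep crossing, and these crossings might lock two clusters at a distance, or produce resonances or chaos. The new ingredient, which rules all this out, is a family of piecewise affine functions $Q_\lambda$ that satisfy
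$$
\frac{d}{dt}Q_\lambda=\frac K\pi\,Q_\lambda .
$$
They were suggested by the fact that a crossing of two equal masses acts on tangent vectors like Yang's $R$-matrix \cite{Y}, but no theory of integrable systems is needed. The limit $N\to\infty$ is taken through a holomorphic function that plays the role of the complex rotation number of \cite{BG}.

The exact solution is specific to \eqref{E-kernel}. For $\sin\theta/|\theta|_o$ we only obtain upper bounds on the clusters, see Remark \ref{R-other}. We do not estimate the time that the clusters need to form.

The paper is organized as follows. Section \ref{S-clusters} describes Filippov trajectories in terms of clusters. Section \ref{S-integrable} introduces the conserved quantities and linearizes the flow. Section \ref{S-generic} identifies the clusters of almost every trajectory. Section \ref{S-limit} is devoted to the limit $N\to\infty$, and Section \ref{S-kinetic} to the comparison with \eqref{E-kinetic}. Appendix \ref{A-degree} contains a lemma on piecewise smooth maps.

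We use the following notation.
\begin{enumerate}
\item $\T=\R/2\pi\Z$. Phases are lifted to $\R$ unless otherwise stated.
\item $\widehat h(\theta):=\{h(\theta)\}$ for $\theta\notin2\pi\Z$, and $\widehat h(\theta):=[-1,1]$ for $\theta\in2\pi\Z$.
\item $\|v\|^2:=\frac1N\sum_iv_i^2$ for $v\in\R^N$.
\item $\|g\|_\infty:=+\infty$ if the measure $g$ has no bounded density.
\end{enumerate}

\section{Filippov trajectories and cohesive clusters}\label{S-clusters}

In this section we reduce \eqref{E-model}--\eqref{E-kernel} to a system of clusters that merge or cross at collisions. Until Section \ref{S-limit}, the number $N$, the coupling $K>0$ and the frequencies $\Omega_i\in\R$ are fixed and arbitrary.

\subsection{Filippov solutions}

We use the description of the Filippov set-valued map \cite{F} given in \cite{PPS} for kernels with a jump.

\begin{defi}
A locally absolutely continuous curve $\Theta=(\theta_1,\ldots,\theta_N)$ is a Filippov solution if, for almost every $t$, there is a skew-symmetric matrix with entries $y_{ij}\in\widehat h(\theta_j-\theta_i)$ such that $\dot\theta_i=\Omega_i+\frac KN\sum_jy_{ij}$ for all $i$.
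\end{defi}

\begin{lem}\label{L-stability}
Let $\Theta$ be a Filippov solution, and let $\widetilde\Theta$ be a Filippov solution with $\Omega_i$ replaced by $\Omega_i+e_i(t)$, where $e$ is bounded and measurable. If $\Theta(0)=\widetilde\Theta(0)$, then
$$
\|\Theta(t)-\widetilde\Theta(t)\|\le\int_0^te^{K(t-s)/\pi}\|e(s)\|\,ds .
$$
In particular, Filippov solutions are unique forward in time.
\end{lem}

\begin{proof}
Set $\delta=\Theta-\widetilde\Theta$. The map $\widehat h(\theta)+\theta/\pi$ is monotone, so $(y_{ij}-\widetilde y_{ij})(\delta_j-\delta_i)\ge-\frac1\pi(\delta_j-\delta_i)^2$. By skew-symmetry,
$$
\frac12\frac d{dt}\|\delta\|^2\le-\frac K{2N^2}\sum_{i,j}(y_{ij}-\widetilde y_{ij})(\delta_j-\delta_i)+\|e\|\|\delta\|\le\frac K\pi\|\delta\|^2+\|e\|\|\delta\| .
$$
Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Cohesive sets}

\begin{defi}\label{D-cohesive}
For a nonempty set $A\subseteq\{1,\ldots,N\}$ define
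$$
m_A:=\frac{\#A}N,\qquad\omega_A:=\frac1{\#A}\sum_{i\in A}\Omega_i,\qquad I_A=[a_A,b_A]:=[\omega_A-Km_A,\omega_A+Km_A].
$$
We say that $A$ is cohesive if there is a skew-symmetric matrix $(y_{ij})_{i,j\in A}$ with entries in $[-1,1]$ such that $\Omega_i+\frac KN\sum_{j\in A}y_{ij}=\omega_A$ for every $i\in A$.
\end{defi}

\begin{lem}\label{L-partition}
The following properties hold.
\begin{enumerate}
\item Singletons are cohesive. If $A$ and $B$ are disjoint and cohesive, and $I_A\cap I_B\ne\emptyset$, then $A\cup B$ is cohesive.
\item If $A$ is cohesive and $\emptyset\ne B\subseteq A$, then $I_B\subseteq I_A$.
\item There is a unique partition $\mathcal C=\{C_1,\ldots,C_n\}$ into cohesive sets with pairwise disjoint intervals. Every cohesive set is contained in one of its blocks.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), keep the matrices of $A$ and $B$, and for $i\in A$, $j\in B$ set
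$$
y_{ij}=-y_{ji}=\frac{\omega_B-\omega_A}{K(m_A+m_B)}\in[-1,1].
$$
For (2), average the identity in Definition \ref{D-cohesive} over $i\in B$. The terms with $j\in B$ cancel, so $|\omega_B-\omega_A|\le K(m_A-m_B)$.

In (3), existence follows by applying (1) repeatedly. Label the blocks so that their intervals increase. Suppose that a cohesive set $A$ meets several blocks, the first one being $C_k$. Set $A'=A\cap C_k$ and $A''=A\setminus C_k$. By (2) we have $b_{A'}\le b_{C_k}$. The intervals of the nonempty sets $A\cap C_l$, $l>k$, are disjoint and lie to the right of $a_{C_{k+1}}$. Their union has length $2Km_{A''}$ and barycenter $\omega_{A''}$, so $a_{A''}\ge a_{C_{k+1}}>b_{A'}$. Hence $I_{A'}$ and $I_{A''}$ are disjoint closed subintervals of $I_A$ whose lengths add up to that of $I_A$, which is impossible. Uniqueness follows, because any two such partitions refine each other.
\end{proof}

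We call $\mathcal C$ the \emph{maximal partition}. By (2), $\Omega_i\in I_{C_k}$ for every $i\in C_k$.

\subsection{Dynamics of the clusters}

Let $\mathcal P=\{A_1,\ldots,A_n\}$ be any partition into cohesive sets, and write $m_k$, $\omega_k$ and $I_k=[a_k,b_k]$ for the data of $A_k$. Suppose that the members of $A_k$ share a phase $x_k$ modulo $2\pi$. We then call $A_k$ a \emph{cluster}. The \emph{walls} $x_k-x_l\in2\pi\Z$ cut $\R^n$ into convex open \emph{chambers}. In each chamber the system
\begin{equation}\label{E-reduced}
\dot x_k=\omega_k+K\sum_{l\ne k}m_l\,h(x_l-x_k)
\end{equation}
is affine. Its solutions are Filippov solutions, as one sees by using the matrices of Definition \ref{D-cohesive} inside the clusters.

Let $l$ be the first cluster after $k$ in the positive direction, and let $d\in(0,2\pi)$ be the gap between them. Any other cluster $j$ contributes $Km_jd/\pi$ to $\dot d$, and the pair itself contributes $-K(m_k+m_l)(1-d/\pi)$. Therefore
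\begin{equation}\label{E-gap}
\dot d=a_l-b_k+\frac K\pi\,d .
\end{equation}

\begin{pro}\label{P-trajectories}
For any such $\mathcal P$ and any $x(0)\in\R^n$, the Filippov solution exists globally and has the following structure.
\begin{enumerate}
\item The collision times form a locally finite set, and \eqref{E-reduced} holds between them.
\item At a collision time, two clusters at the same point with intersecting intervals merge into their union. This is repeated as long as possible. Clusters never split.
\item If no merger occurs at a positive collision time, then in each pair of clusters that meet, the one with the higher interval overtakes the other.
\end{enumerate}
\end{pro}

\begin{proof}
Treat $t=0$ as a collision time and perform the mergers, which preserve cohesion by Lemma \ref{L-partition}. The clusters at a common point now have disjoint intervals. Arrange them in increasing order of their intervals. By \eqref{E-gap}, the gaps between them open with positive speed, so the solution to the affine system of the corresponding chamber enters that chamber. Follow it until some gap closes, and repeat.

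By \eqref{E-gap}, a gap can close only if $a_l<b_k$. If no merger occurs, then $I_k\cap I_l=\emptyset$, and so $I_l$ lies below $I_k$. Thus the clusters arrive in decreasing order and leave in increasing order, which proves (3). In the absence of mergers, the phase difference of a pair therefore changes by $2\pi$ between two of its meetings. Speeds are bounded and there are at most $N-1$ mergers, so collision times do not accumulate. The resulting curve is the Filippov solution by Lemma \ref{L-stability}.
\end{proof}

Every initial datum is covered by taking the partition into singletons. We say that a trajectory is \emph{free} if no merger ever occurs, that is, if clusters with intersecting intervals never meet. Every trajectory is free from some time on.

\section{Conserved quantities and complete integrability}\label{S-integrable}

In this section we first attach to any partition a family of functions that evolve exponentially along free trajectories. We use them to show that two clusters can share a frequency only in exceptional situations. Finally, we linearize the flow of the maximal partition.

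\subsection{The conserved quantities}

Fix a partition into $n\ge2$ cohesive sets and define
$$
s_k(z):=\frac{z-a_k}{z-b_k},\qquad p(z):=\prod_k(z-a_k)-\prod_k(z-b_k).
$$
The polynomial $p$ has degree $n-1$, with leading coefficient $\sum_k(b_k-a_k)=2K$. A root $\lambda\in\C$ is called \emph{regular} if it is not an endpoint of any $I_k$. In that case $\prod_ks_k(\lambda)=1$. Otherwise it is called \emph{singular}, and it is both a left endpoint and a right endpoint. Singular roots occur only if two intervals touch.

\begin{defi}\label{D-Q}
For a regular root $\lambda$, set
$$
P_\lambda(\theta;x):=\prod_k s_k(\lambda)^{\lceil(\theta-x_k)/2\pi\rceil},\qquad Q_\lambda(x):=\int_0^{2\pi}P_\lambda(\theta;x)\,d\theta .
$$
Note that $P_\lambda$ is $2\pi$-periodic in $\theta$.

For a singular root $\lambda$, call a cluster marked if $\lambda$ is an endpoint of its interval. Marked clusters never meet along a free trajectory. Going around the circle, we find a marked cluster $k$ with $b_k=\lambda$ such that the next marked cluster $l$ has $a_l=\lambda$. Choose lifts with $x_k<x_l<x_k+2\pi$. Define $P_\lambda$ by the same product over the unmarked clusters, and set $Q_\lambda(x):=\int_{x_k}^{x_l}P_\lambda(\theta;x)\,d\theta$.
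\end{defi}

\begin{lem}\label{L-Q}
Let $\lambda$ be a root of $p$.
\begin{enumerate}
\item Along any free trajectory, $Q_\lambda(x(t))=e^{Kt/\pi}Q_\lambda(x(0))$.
\item On each chamber, $Q_\lambda$ is a nonconstant affine function.
\item Let $i$ be any cluster if $\lambda$ is regular, and let $i=k$ if $\lambda$ is singular. There is a constant $c$, independent of $x$, such that
\begin{equation}\label{E-growth}
\log|Q_\lambda(x)|\le\frac1{2\pi}\sum_j(x_i-x_j)\log|s_j(\lambda)|+c,
\end{equation}
where marked clusters are omitted from the sum. If $\lambda$ is real and lies outside all the intervals, then $Q_\lambda>0$ and the reverse inequality holds with $-c$ in place of $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Q_\lambda$ is continuous, it is enough to prove (1) inside a chamber. Write the domain of integration as the union of the gaps between consecutive clusters $k_0,k_1,\ldots,k_q$. In the regular case we use periodicity and go once around the circle, so that $k_q=k_0$. In the singular case $k_0=k$ and $k_q=l$. Let $d_j$ be the gap between $k_{j-1}$ and $k_j$, and let $P_j$ be the value of $P_\lambda$ there. Then $Q_\lambda=\sum_jP_jd_j$, the $P_j$ are constant on the chamber, and
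$$
P_{j+1}(\lambda-b_{k_j})=P_j(\lambda-a_{k_j}).
$$
By \eqref{E-gap},
$$
\dot Q_\lambda-\frac K\pi Q_\lambda=\sum_{j=1}^q\big(P_j(\lambda-b_{k_{j-1}})-P_j(\lambda-a_{k_j})\big)=P_1(\lambda-b_{k_0})-P_q(\lambda-a_{k_q}).
$$
In the regular case the last two terms agree, because $P_{q+1}=P_1$. In the singular case both vanish. This proves (1).

The same representation shows that $Q_\lambda$ is affine. In the regular case $\partial Q_\lambda/\partial x_j=(1-s_j(\lambda))P_\lambda(x_j^-;x)\ne0$ for every $j$. In the singular case $\partial Q_\lambda/\partial x_l=P_\lambda(x_l^-;x)\ne0$. This proves (2).

For (3), the domain of integration may be taken inside $[x_i,x_i+2\pi]$. There, $\lceil(\theta-x_j)/2\pi\rceil$ differs from $(x_i-x_j)/2\pi$ by at most $2$. If $\lambda$ is real and outside all the intervals, then every $s_j(\lambda)$ is positive, which gives the lower bound.
\end{proof}

\subsection{Clusters with a common frequency}

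Let $x(t)$ be a free trajectory. Speeds are bounded, so $x(t)/t\to\nu\in\R^n$ along some sequence of times tending to infinity. Gather the clusters with equal $\nu_k$ into groups $G_1,\ldots,G_q$, with common values $\nu_{G_1}<\cdots<\nu_{G_q}$. Define
\begin{equation}\label{E-V}
V_j(z):=\sum_{k\notin G_j}(\nu_{G_j}-\nu_k)\log|s_k(z)|=\sum_{k\notin G_j}(\nu_{G_j}-\nu_k)\int_{I_k}\re\frac1{z-y}\,dy .
\end{equation}

\begin{lem}\label{L-convex}
The following properties hold.
\begin{enumerate}
\item If $\nu_k<\nu_l$, then $b_k<a_l$.
\item For $1\le j<q$, the polynomial $p$ has exactly one root $\lambda_j$ in the open gap between the intervals of $G_j$ and those of $G_{j+1}$. This root is simple.
\item Set $\lambda_0=-\infty$ and $\lambda_q=+\infty$. If $z\in\C\setminus\{\lambda_{j-1},\lambda_j\}$ and $\lambda_{j-1}\le\re z\le\lambda_j$, then $0\le V_j(z)<2K$.
\end{enumerate}
\end{lem}

\begin{proof}
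If $\nu_k<\nu_l$, then $l$ overtakes $k$ at some time, and (1) follows from Proposition \ref{P-trajectories}. In the gap considered in (2), the function $\sum_k\log s_k(z)=\sum_k\int_{I_k}\frac{dy}{z-y}$ has negative derivative and goes from $+\infty$ to $-\infty$. This proves (2).

If $q=1$, then $V_1\equiv0$ and (3) is trivial. Assume $q\ge2$, and let $\lambda$ be a finite element of $\{\lambda_{j-1},\lambda_j\}$. Apply the two-sided version of \eqref{E-growth} with $i\in G_j$, divide by $t$ and use Lemma \ref{L-Q}(1). This gives $V_j(\lambda)=2K$. For real $\xi$ between $\lambda_{j-1}$ and $\lambda_j$, item (1) yields
$$
V_j(\xi)=\sum_{k\notin G_j}|\nu_{G_j}-\nu_k|\int_{I_k}\frac{dy}{|\xi-y|}.
$$
This function is strictly convex. It equals $2K$ at finite endpoints and tends to $0$ at an infinite one, so it is smaller than $2K$ in the interior. Finally, $0\le V_j(\xi+i\eta)<V_j(\xi)$ for $\eta\ne0$, by the integral in \eqref{E-V}.
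\end{proof}

\begin{pro}\label{P-exceptional}
If $\nu_k=\nu_l$ for some $k\ne l$, then $Q_\lambda(x(0))=0$ for some root $\lambda$ of $p$.
\end{pro}

\begin{proof}
Now $q<n$. Since $p$ has degree $n-1$ and $\lambda_1,\ldots,\lambda_{q-1}$ are simple, there is a further root $\lambda$. Choose $j$ with $\lambda_{j-1}\le\re\lambda\le\lambda_j$. If $\lambda$ is singular, it belongs to the intervals of the marked clusters, so these clusters are in $G_j$. In either case we may use \eqref{E-growth} with some $i\in G_j$. If $Q_\lambda(x(0))\ne0$, then Lemma \ref{L-Q}(1) and \eqref{E-growth} give $V_j(\lambda)\ge2K$. This contradicts Lemma \ref{L-convex}(3).
\end{proof}

\subsection{Linearization of the flow}

From now on $m_k$, $\omega_k$ and $I_k$ refer to the maximal partition, labeled so that $b_k<a_{k+1}$, unless another partition is specified. All its trajectories are free. As in Lemma \ref{L-convex}(2), $p$ has a root $\lambda_j\in(b_j,a_{j+1})$ for each $j=1,\ldots,n-1$, and these are all the roots.

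\begin{theo}[Complete integrability]\label{T-integrable}
The linear system
\begin{equation}\label{E-nu}
\sum_k\nu_k\log s_k(\lambda_j)=-2K\quad(1\le j\le n-1),\qquad\sum_km_k\nu_k=\sum_km_k\omega_k
\end{equation}
has a unique solution $\nu$, and $\nu_1<\cdots<\nu_n$. There is a homeomorphism $\Phi$ of $\R^n$, with $\Phi-\mathrm{id}$ $2\pi$-periodic in each variable, such that every trajectory of the clusters $C_1,\ldots,C_n$ satisfies
$$
\Phi(x(t))=\Phi(x(0))+t\nu,\qquad t\ge0 .
$$
\end{theo}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Define
$$
\Psi(x):=\Big(\log Q_{\lambda_1}(x),\ldots,\log Q_{\lambda_{n-1}}(x),\sum_km_kx_k\Big),
$$
and let $L$ be the matrix with entries $L_{jk}=-\frac1{2\pi}\log s_k(\lambda_j)$ for $j<n$ and $L_{nk}=m_k$. Adding $2\pi$ to $x_k$ divides $Q_\lambda$ by $s_k(\lambda)$, so $\Psi(x)-Lx$ is periodic. By Lemma \ref{L-Q} and the oddness of $h$, along trajectories
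$$
\frac d{dt}\Psi(x(t))=\Big(\frac K\pi,\ldots,\frac K\pi,\sum_km_k\omega_k\Big).
$$
System \eqref{E-nu} says that $L\nu$ equals this vector. We will take $\Phi:=L^{-1}\Psi$.

$\bullet$ \textit{Step 1: $L$ is invertible.} Let $Lv=0$, and let $v(y)$ equal $v_k$ on $I_k$ and $0$ elsewhere. Then $\int v\,dy=0$ and $\int\frac{v(y)}{y-\lambda_j}\,dy=0$ for all $j$. By partial fractions,
$$
\int v(y)\prod_{j\in J}\frac1{y-\lambda_j}\,dy=0\qquad\text{for every }J\subseteq\{1,\ldots,n-1\}.
$$
The $\lambda_j$ separate the intervals, so $J$ can be chosen to give the integrand a constant sign. Hence $v=0$.

$\bullet$ \textit{Step 2: $\Phi$ is a homeomorphism.} Fix a chamber. Translations by $2\pi\Z^n$ multiply each $Q_{\lambda_j}$ by a positive constant, so we may assume that the chamber contains a point $x\in(0,2\pi)^n$. Write $l\prec k$ if $x_l<x_k$. Then
$$
\frac{\partial Q_\lambda}{\partial x_k}=(1-s_k(\lambda))\prod_{l\prec k}s_l(\lambda)=-2Km_k\,u_k(\lambda),\qquad u_k(z):=\frac1{z-b_k}\prod_{l\prec k}s_l(z).
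$$
Expand $u_k(z)=\sum_{l\preceq k}X_{lk}/(z-b_l)$. The matrix $X$ is triangular for the order $\prec$, its columns add up to $1$, and $X_{kk}=\prod_{l\prec k}s_l(b_k)>0$. Consequently, the affine map $(Q_{\lambda_1},\ldots,Q_{\lambda_{n-1}},\sum_km_kx_k)$ has derivative $BX\,\mathrm{diag}(m_k)$, where
$$
B_{jl}=-\frac{2K}{\lambda_j-b_l}\quad(j<n),\qquad B_{nl}=1 .
$$
The matrix $B$ does not depend on the chamber. It is invertible: if $Bv=0$, then the numerator of $\sum_lv_l/(z-b_l)$ has degree at most $n-2$ and has $n-1$ zeros, so $v=0$. Thus $\Phi$ is injective on the closure of each chamber, and its Jacobian has the same nonzero sign in all chambers. Lemma \ref{L-degree} shows that $\Phi$ is a homeomorphism.

$\bullet$ \textit{Step 3: Order of the frequencies.} Since $\Phi-\mathrm{id}$ is bounded, $x(t)/t\to\nu$. All the $Q_{\lambda_j}$ are positive, so the $\nu_k$ are distinct by Proposition \ref{P-exceptional}. They increase with $k$ by Lemma \ref{L-convex}(1).
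\end{proof}

\begin{rem}
For $n=2$ and $\Delta=\omega_2-\omega_1$, system \eqref{E-nu} gives $\nu_2-\nu_1=2K/\log\frac{\Delta+K}{\Delta-K}$, in agreement with \eqref{E-gap}. In general, $\nu$ depends analytically on $K$ and on the natural frequencies as long as the maximal partition does not change. There is neither chaos nor mode locking.
\end{rem}

\section{Emergence of clusters for almost every initial datum}\label{S-generic}

We can now describe the long-time behavior of the finite system.

\begin{theo}\label{T-main}
Let $N\ge1$, $K>0$ and $\Omega_1,\ldots,\Omega_N\in\R$ be arbitrary. For Lebesgue-almost every initial datum in $\T^N$, the Filippov solution to \eqref{E-model}--\eqref{E-kernel} has the following properties.
\begin{enumerate}
\item There is a finite time $T_0$ after which the clusters are exactly the blocks $C_1,\ldots,C_n$ of the maximal partition. Their phases are
$$
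x(t)=\Phi^{-1}\big(\Phi(x(T_0))+(t-T_0)\nu\big),\qquad t\ge T_0 .
$$
\item For $i\in C_k$, the function $\theta_i(t)-\nu_kt$ is bounded.
\item The time average of the order parameter is
\begin{equation}\label{E-average}
\overline R_N^{\,2}:=\lim_{T\to\infty}\frac1T\int_0^TR^2\,dt=\sum_km_k^3+\frac3{K^2}\sum_km_k\omega_k(\omega_k-\nu_k),
\end{equation}
and the last sum is nonnegative.
\end{enumerate}
\end{theo}

\begin{proof}
Call \emph{state} a partition $\mathcal P$ into cohesive sets together with a point of $\T^{\#\mathcal P}$ outside the walls. A state is \emph{exceptional} if the final partition of its trajectory is not $\mathcal C$. Let $\mathcal B_j$ be the set of exceptional states whose last merger occurs at the $j$-th collision time, and let $\mathcal B_0$ consist of those without mergers. We prove by induction that each $\mathcal B_j$ is Lebesgue null in $\T^{\#\mathcal P}$, for every $\mathcal P$. The partition into singletons then gives (1), by Theorem \ref{T-integrable}, and (2) follows from (1).

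$\bullet$ \textit{Step 1: The set $\mathcal B_0$.} By Lemma \ref{L-partition}(3), a partition $\mathcal P\ne\mathcal C$ has two clusters with intersecting intervals. Along a free trajectory they never meet, so their phase difference is bounded. By Proposition \ref{P-exceptional} and Lemma \ref{L-Q}(2), the initial state lies in the zero set of one of finitely many nonconstant affine functions on its chamber. Hence $\mathcal B_0$ is null.

$\bullet$ \textit{Step 2: Induction.} Let $j\ge1$ and $r=\#\mathcal P$. Fix a chamber, and let $\varphi_t$ be its affine flow on $\R^r$. A state of $\mathcal B_j$ in this chamber has the form $\varphi_{-t}(y)$, where $y$ is the boundary point at which the first collision occurs. The map $(y,t)\mapsto\varphi_{-t}(y)$ is smooth. It is therefore enough to show that these points $y$ form a set of $(r-1)$-dimensional measure zero. We may discard the faces of codimension at least two, and assume that exactly two clusters meet at $y$.

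If they merge, then $y$ is itself a state with $r-1$ clusters, and it belongs to $\mathcal B_{j-1}$. Such points form a null set by the induction hypothesis.

If they cross, then by \eqref{E-gap} the flow $\varphi'_t$ of the adjacent chamber leaves the wall transversally. Moreover, $\varphi'_t(y)\in\mathcal B_{j-1}$ for all small $t>0$. The map $(y,t)\mapsto\varphi'_t(y)$ is a local diffeomorphism near $t=0$, and $\mathcal B_{j-1}$ is null. By Fubini's theorem, such points $y$ also form a null set.

$\bullet$ \textit{Step 3: The order parameter.} For $t\ge T_0$ outside the collision times, set
$$
F(\theta):=K\sum_lm_l\,h(x_l-\theta),\qquad F_k:=\dot x_k-\omega_k .
$$
Since $h(\theta)=\frac2\pi\sum_{k\ge1}\frac{\sin k\theta}k$, Parseval's identity gives $\frac1{2\pi}\int_0^{2\pi}F^2\,d\theta=\frac{K^2}3R^2$. The function $F$ has slope $K/\pi$ between the clusters, and it jumps from $F_k+Km_k$ to $F_k-Km_k$ at $x_k$. The total increment of $F^3$ around the circle vanishes, that is,
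$$
\frac{3K}\pi\int_0^{2\pi}F^2\,d\theta=\sum_k\big(6Km_kF_k^2+2K^3m_k^3\big).
$$
Hence $R^2=\sum_km_k^3+\frac3{K^2}\sum_km_kF_k^2$. Finally,
$$
\sum_km_kF_k^2=-\frac K2\frac d{dt}\sum_{k,l}m_km_lW(x_l-x_k)+\sum_km_k\omega_k(\omega_k-\dot x_k).
$$
Averaging in time yields (3).
\end{proof}

The exceptional set cannot be removed. For instance, equally spaced identical oscillators never collide.

\section{The synchronization transition in the thermodynamic limit}\label{S-limit}

In this section $K>0$ is fixed, and we consider natural frequencies $\Omega_1^N,\ldots,\Omega_N^N$ such that
\begin{equation}\label{E-gN}
g_N:=\frac1N\sum_i\delta_{\Omega_i^N}\longrightarrow g\quad\text{narrowly},
\end{equation}
where $g$ is a probability measure. This holds almost surely for independent samples from $g$, and no moments are required. By Theorem \ref{T-main}, the final clusters, their frequencies and $\overline R_N$ are the same for almost all initial phases. We study the clusters first, then the frequencies, and finally pass to the limit. The dependence of $n$, $I_k$, $m_k$ and $\nu_k$ on $N$ is left implicit.

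\subsection{The limit of the maximal partition}

Set $E_N:=\bigcup_kI_k$, which has length $2K$, and $\widetilde g_N:=\frac1{2K}\mathbf 1_{E_N}$.

\begin{lem}\label{L-obstacle}
There is a unique pair formed by a bounded Lipschitz function $U\ge0$ and a probability density $\widetilde g$ such that
\begin{equation}\label{E-obstacle}
U''=\widetilde g-g,\qquad 2K\widetilde g\le1,\qquad 2K\widetilde g=1\ \text{ a.e. on }\{U>0\}.
\end{equation}
Moreover, $\widetilde g_N\to\widetilde g$ narrowly and weakly-$*$ in $L^\infty$. Each compact interval in $\{U>0\}$ is contained in a single $I_k$ for all large $N$.
\end{lem}

\begin{proof}
Let $U_N$ be the sum over $k$ of the functions
$$
\xi\longmapsto\frac1{2K}\int_{I_k}(\xi-y)_+\,dy-\frac1N\sum_{i\in C_k}(\xi-\Omega_i^N)_+ .
$$
The $k$-th function vanishes outside $I_k$, because the two measures involved are supported in $I_k$ and have the same mass and mean. For $\xi\in I_k$, its first term is $(\xi-a_k)^2/4K\le K$. Let $B=\{i\in C_k:\Omega_i^N<\xi\}$. If $B\neq\emptyset$, Lemma \ref{L-partition}(2) bounds the second term by
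$$
m_B(\xi-\omega_B)\le m_B(\xi-a_k-Km_B)\le\frac{(\xi-a_k)^2}{4K}.
$$
Thus $0\le U_N\le K$ and $U_N=0$ outside $E_N$. Also, $U_N''=\widetilde g_N-g_N$ and $|U_N'|\le1$.

The densities $\widetilde g_N$ are tight, since $\Omega_i^N\in I_k$ for $i\in C_k$ and $|I_k|\le2K$. Along a subsequence, $U_N\to U$ locally uniformly and $\widetilde g_N\to\widetilde g$ in the stated sense. A compact interval in $\{U>0\}$ eventually lies in $E_N$, and hence in one $I_k$. This gives \eqref{E-obstacle}.

If $(U^*,\widetilde g^*)$ is another solution, then $(U-U^*)''=\frac1{2K}-\widetilde g^*\ge0$ on $\{U>U^*\}$. So $(U-U^*)_+$ is convex and bounded on $\R$, and therefore constant. The constant is zero, since otherwise $2K\widetilde g\equiv1$. By symmetry $U=U^*$. In particular, the whole sequence converges.
\end{proof}

\subsection{The complex rotation number}

For $z\in\C\setminus E_N$ define
$$
\ell_N(z):=\int_{E_N}\frac{dy}{z-y},\qquad\tau_N(z):=\frac1{\ell_N(z)}\Big(2K+\sum_k\nu_k\int_{I_k}\frac{dy}{z-y}\Big).
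$$
The only zeros of $\ell_N$ are the simple zeros $\lambda_1,\ldots,\lambda_{n-1}$, and by \eqref{E-nu} the numerator vanishes there too. Hence $\tau_N$ is holomorphic in $\C\setminus E_N$ and real on $\R\setminus E_N$. Define $\nu_N:\R\to\R$ by $\nu_N=\nu_k$ on $I_k$ and $\nu_N=\tau_N$ elsewhere. The effective frequency of oscillator $i$ is then $\nu_N(\Omega_i^N)$.

\begin{lem}\label{L-tau}
There is a function $\varrho_N$, with $0\le\varrho_N\le\frac{2K}{\pi^2}\mathbf 1_{E_N}$, such that
\begin{equation}\label{E-tau}
\tau_N(z)=z+\int\frac{\varrho_N(y)}{y-z}\,dy,\qquad\int\varrho_N\,dy=\frac{K^2}3\,\overline R_N^{\,2}.
\end{equation}
The function $\nu_N$ is continuous and nondecreasing, and $|\nu_N(\xi)-\xi|\le2K$. In addition,
\begin{gather}
|\tau_N(\xi+i0)-\nu_N(\xi)|^2\le2K\varrho_N(\xi),\label{E-bubble}\\
\int_{\R\setminus E_N}\int\frac{\varrho_N(y)}{(\xi-y)^2}\,dy\,d\xi=2K.\label{E-sum}
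\end{gather}
\end{lem}

\begin{proof}
Write $\tau_N=\nu_k+r_k/\ell_N$, where
\begin{equation}\label{E-r}
r_k(z):=2K+\sum_{l\ne k}(\nu_l-\nu_k)\int_{I_l}\frac{dy}{z-y}
\end{equation}
is holomorphic near $I_k$. On $I_k$ we have $r_k=2K-V_k$, with $V_k$ given by \eqref{E-V} for the groups $G_k=\{k\}$. Hence $0\le r_k\le2K$ on $I_k$, by Lemma \ref{L-convex}(3).

At the endpoints of $I_k$ we have $|\ell_N|\to\infty$, so $\tau_N\to\nu_k$. Inside $I_k$ we have $\im\ell_N(\xi+i0)=-\pi$. Therefore $\tau_N$ is continuous up to the real axis, and on $I_k$
$$
\varrho_N:=\frac1\pi\im\tau_N=\frac{r_k}{|\ell_N|^2}\in\Big[0,\frac{2K}{\pi^2}\Big],\qquad|\tau_N-\nu_k|^2=r_k\varrho_N .
$$
This proves \eqref{E-bubble}. Expanding at infinity, and using the last equation in \eqref{E-nu}, we find $\tau_N(z)=z-D/z+O(z^{-2})$ with
$$
D=\int y\,(y-\nu_N(y))\,\widetilde g_N(y)\,dy=\sum_km_k\Big(\omega_k^2+\frac{K^2m_k^2}3-\omega_k\nu_k\Big).
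$$
Cauchy's formula and \eqref{E-average} now give \eqref{E-tau}.

The continuous function $\nu_N(\xi)-\xi$ vanishes at $\pm\infty$. Its derivative is $-1$ on $E_N$, and it is $\int\varrho_N(y)(\xi-y)^{-2}dy\ge0$ outside $E_N$. So its total increase and its total decrease both equal $|E_N|=2K$. This yields \eqref{E-sum} and the remaining claims.
\end{proof}

Since $\varrho_N\le\frac{4K^2}{\pi^2}\widetilde g_N$, any subsequence has a further subsequence along which $\varrho_N\to\varrho$, narrowly and weakly in $L^2$. Then $\tau_N$ converges in the upper half plane to
$$
\tau(z):=z+\int\frac{\varrho(y)}{y-z}\,dy,\qquad\text{and}\qquad\frac{K^2}3\,\overline R_N^{\,2}\to\int\varrho\,dy .
$$

\begin{lem}\label{L-limit}
Any such limit satisfies $\varrho=0$ a.e. on $\{2K\widetilde g<1\}$. If $\varrho=0$ a.e. on an open set $O\subseteq\R$, then $\nu_N\to\tau$ locally uniformly on $O$ along the subsequence.
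\end{lem}

\begin{proof}
In \eqref{E-sum}, replace the denominator by $(\xi-y)^2+\varepsilon^2$. Let $N\to\infty$ and then $\varepsilon\to0$. We obtain
$$
\int\varrho(y)\int\frac{1-2K\widetilde g(\xi)}{(\xi-y)^2}\,d\xi\,dy\le2K .
$$
The inner integral is infinite at every Lebesgue point $y$ of $\widetilde g$ with $2K\widetilde g(y)<1$. This proves the first claim.

On $O$, the function $\tau$ is real and analytic. The Hilbert transform is bounded in $L^2$, so $\tau_N(\cdot+i0)\rightharpoonup\tau$ in $L^2_{\rm loc}(O)$. By \eqref{E-bubble}, $\tau_N(\cdot+i0)-\nu_N\to0$ in $L^2_{\rm loc}(O)$. Thus the monotone functions $\nu_N$ converge weakly to a continuous function, and hence locally uniformly.
\end{proof}

\subsection{Passing to the limit}

We first locate the transition for an arbitrary distribution of natural frequencies.

\begin{theo}\label{T-threshold}
Assume \eqref{E-gN}, and set $K_*=1/(2\|g\|_\infty)$.
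\begin{enumerate}
\item If $K<K_*$, or more generally if $g$ has a density with $2Kg<1$ a.e., then
$$
\max_km_k\to0,\qquad\overline R_N\to0,\qquad\frac1N\sum_i\big|\nu_N(\Omega_i^N)-\Omega_i^N\big|\to0 .
$$
\item If $K>K_*$, then $\liminf_N\max_km_k>0$ and $\liminf_N\overline R_N>0$.
\end{enumerate}
\end{theo}

\begin{proof}
Recall from Theorem \ref{T-main} that $\max_km_k^3\le\overline R_N^{\,2}$. In case (1), the pair $(0,g)$ solves \eqref{E-obstacle}, so $\widetilde g=g$. By Lemma \ref{L-limit} every limit $\varrho$ vanishes. Hence $\overline R_N\to0$, and $\nu_N(\xi)\to\xi$ locally uniformly. The last claim follows because $|\nu_N(\xi)-\xi|\le2K$ and the $g_N$ are tight.

In case (2) we have $\widetilde g\ne g$, so $U>0$ on some nontrivial compact interval. By Lemma \ref{L-obstacle}, this interval lies in a single $I_k$ for all large $N$, and $m_k=|I_k|/2K$.
\end{proof}

Now let $g$ be an even density, nonincreasing on $(0,\infty)$, and let $K>K_*$. The function $\xi\mapsto\int_0^\xi(g-\frac1{2K})$ is concave, is positive for small $\xi>0$ and tends to $-\infty$. So it has a unique positive zero $\sigma$, and $2Kg<1$ outside $[-\sigma,\sigma]$. The pair given by
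\begin{equation}\label{E-explicit}
\widetilde g=\frac1{2K}\mathbf 1_{[-\sigma,\sigma]}+g\,\mathbf 1_{\R\setminus[-\sigma,\sigma]},\qquad U(\xi)=\mathbf 1_{\{|\xi|<\sigma\}}\int_{|\xi|}^\sigma\int_0^y\Big(g(u)-\frac1{2K}\Big)\,du\,dy
\end{equation}
solves \eqref{E-obstacle}, and $\{U>0\}=(-\sigma,\sigma)$. For $|y|<\sigma$ define the odd functions
$$
H(y):=2K\,\mathrm{p.v.}\!\int\frac{\widetilde g(\xi)}{y-\xi}\,d\xi,\qquad\vartheta(y):=\frac1\pi\arctan\frac{H(y)}\pi .
$$

\begin{theo}\label{T-unimodal}
Assume \eqref{E-gN}, where $g$ is even and nonincreasing on $(0,\infty)$, and let $K>K_*$. The following holds as $N\to\infty$.
\begin{enumerate}
\item The mass of the largest cluster converges to $m=\sigma/K$, the unique positive solution of $m=\int_{-Km}^{Km}g$. The mass of the second largest cluster tends to $0$.
\item The effective frequencies satisfy $\frac1N\sum_i|\nu_N(\Omega_i^N)-\nu_\infty(\Omega_i^N)|\to0$, where $\nu_\infty=0$ on $[-\sigma,\sigma]$ and
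$$
\nu_\infty(\Omega)=\sgn(\Omega)\sqrt{\Omega^2-\sigma^2}\,\exp\Big(\int_{-\sigma}^\sigma\frac{\vartheta(y)}{\Omega-y}\,dy\Big),\qquad|\Omega|>\sigma .
$$
\item The order parameter satisfies
$$
\overline R_N^{\,2}\longrightarrow\overline R_\infty^{\,2}:=\frac3{K^2}\Big(\frac{\sigma^2}2-\int_{-\sigma}^\sigma y\,\vartheta(y)\,dy\Big)>0 .
$$
\end{enumerate}
\end{theo}

\begin{proof}
$\bullet$ \textit{Step 1: The clusters.} By Lemma \ref{L-obstacle}, one interval $I_{k(N)}$ eventually contains any given compact subset of $(-\sigma,\sigma)$. Consider any sequence of intervals $I_k$ with lengths bounded below. By the tightness of $\widetilde g_N$ they stay bounded. On any of their limits we have $2K\widetilde g=1$ a.e., so these limits lie in $[-\sigma,\sigma]$. Since the intervals are disjoint, $I_{k(N)}\to[-\sigma,\sigma]$ and all the other lengths tend to $0$. This proves (1).

$\bullet$ \textit{Step 2: A Riemann--Hilbert problem.} Take a subsequence along which $\varrho_N\to\varrho$ and $\nu_{k(N)}=\nu_N(0)\to\nu_0$. By Lemma \ref{L-limit}, $\varrho$ is supported in $[-\sigma,\sigma]$, and $\nu_N\to\tau$ locally uniformly outside this interval. There $\tau$ is strictly increasing. Since the $\nu_N$ are monotone, it follows that
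\begin{equation}\label{E-outside}
\tau(\xi)>\nu_0\quad\text{for }\xi>\sigma,\qquad\tau(\xi)<\nu_0\quad\text{for }\xi<-\sigma .
\end{equation}
We have $|\nu_N(y)-\nu_{k(N)}|\le|y|+4K$. Hence the functions $r_{k(N)}$ in \eqref{E-r} are eventually holomorphic and uniformly bounded near each compact subset of $\C\setminus\{\xi\in\R:|\xi|\ge\sigma\}$. Along a further subsequence they converge to a holomorphic function $r$ that is nonnegative on $(-\sigma,\sigma)$. In the upper half plane,
$$
(\tau-\nu_0)\,\ell=r,\qquad\ell(z):=2K\int\frac{\widetilde g(y)}{z-y}\,dy .
$$
In particular $r\not\equiv0$, so $r>0$ a.e. on $(-\sigma,\sigma)$. There $\ell(y+i0)=H(y)-i\pi$, and therefore
\begin{equation}\label{E-inside}
\arg\big(\tau(y+i0)-\nu_0\big)=\frac\pi2-\pi\vartheta(y)\qquad\text{for a.e. }y\in(-\sigma,\sigma).
\end{equation}

$\bullet$ \textit{Step 3: Its solution.} The function $\tau-\nu_0$ has positive imaginary part in the upper half plane, so its argument is a bounded harmonic function. By \eqref{E-outside} and \eqref{E-inside}, it has the same boundary values as the bounded argument of
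$$
\chi(z):=\sqrt{z-\sigma}\,\sqrt{z+\sigma}\,\exp\Big(\int_{-\sigma}^\sigma\frac{\vartheta(y)}{z-y}\,dy\Big).
$$
Hence $\tau-\nu_0=c\chi$ for some constant $c>0$. Since $\vartheta$ is odd, the expansions at infinity are
$$
\tau(z)=z-\frac1z\int\varrho\,dy+O(z^{-2}),\qquad\chi(z)=z-\frac1z\Big(\frac{\sigma^2}2-\int_{-\sigma}^\sigma y\,\vartheta\,dy\Big)+O(z^{-2}).
$$
Thus $c=1$, $\nu_0=0$ and $\tau=\chi$. The limit does not depend on the subsequence, which proves (3). Its positivity follows from Theorem \ref{T-threshold}. Finally, $\nu_N\to\nu_\infty$ locally uniformly on $\R\setminus\{\pm\sigma\}$, the difference is uniformly bounded, and $g$ has no atoms. This gives (2).
\end{proof}

\begin{rem}
Suppose that $g$ is $C^2$ near $0$ with $g''(0)<0$. Then, as $K\downarrow K_*$,
$$
\sigma^2\sim\frac{6g(0)}{|g''(0)|}\,\frac{K-K_*}{K_*},\qquad\overline R_\infty^{\,2}\sim\frac32\,m^2 .
$$
The first relation is a Taylor expansion. The second holds because $\vartheta(\sigma u)\to0$ for each $u\in(-1,1)$. So the transition is continuous, with exponent $\frac12$. If $g$ is uniform on an interval, then $m$ jumps from $0$ to $1$ at $K_*$.
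\end{rem}

\begin{rem}\label{R-other}
The maximal partition depends on the kernel only through its jump. Consider the kernel $\sin\theta/|\theta|_o$ of \cite{PPS,P}. At almost every time, oscillators with equal phases have equal velocities. Subtracting their equations shows that each maximal set of coinciding oscillators is cohesive, so it lies in a block of $\mathcal C$. Hence, for all initial data, there is no macroscopic cluster when $K<K_*$. In the setting of Theorem \ref{T-unimodal}, no cluster has mass above $m+o(1)$. We do not know whether almost every trajectory attains this bound for that kernel.
\end{rem}

\section{Comparison with the kinetic equation}\label{S-kinetic}

The incoherent state $f=g(\Omega)/2\pi$ solves \eqref{E-kinetic} for every $K$. Linearizing around it, the modes $f_k=\int e^{ik\theta}f\,d\theta$, $k\ge1$, obey
$$
\frac{\partial f_k}{\partial t}=ik\Omega f_k+\frac K\pi\,g\int f_k\,d\Omega .
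$$
As in \cite{SM}, the growing modes correspond to the zeros with $\re z>0$ of
$$
\mathcal D_k(z):=1-\frac K\pi\int\frac{g(\Omega)}{z-ik\Omega}\,d\Omega .
$$

\begin{pro}\label{P-kinetic}
Assume \eqref{E-gN}, where $g$ has a bounded density. Let the initial phases be independent and uniformly distributed on $\T$.
\begin{enumerate}
\item If $K<2K_*$, then $\re\mathcal D_k(z)\ge1-K/2K_*>0$ for all $k\ge1$ and $\re z>0$.
\item For every $K>0$ and $t\ge0$, we have $\mathbb E\,R^2(t)\le5N^{-1/2}e^{Kt/\pi}$.
\item If $K>K_*$, then
$$
\lim_{T\to\infty}\lim_{N\to\infty}\frac1T\int_0^T\mathbb E\,R^2\,dt=0<\liminf_{N\to\infty}\lim_{T\to\infty}\frac1T\int_0^T\mathbb E\,R^2\,dt .
$$
\end{enumerate}
\end{pro}

\begin{proof}
Item (1) follows from $\int\re(z-ik\Omega)^{-1}d\Omega=\pi/k$.

For (2), compare with the free rotation $\widetilde\theta_i(t)=\theta_i(0)+\Omega_i^Nt$. Almost surely it satisfies the hypothesis of Lemma \ref{L-stability}, with $e_i=-\frac KN\sum_{j\ne i}h(\widetilde\theta_j-\widetilde\theta_i)$. At each time the $\widetilde\theta_i$ are independent and uniform, so $\mathbb E\,e_i^2\le K^2/3N$ and $\mathbb E\,R^2(\widetilde\Theta)=1/N$. Lemma \ref{L-stability} gives
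$$
\mathbb E\,\|\Theta(t)-\widetilde\Theta(t)\|\le\frac\pi{\sqrt{3N}}\,e^{Kt/\pi}.
$$
By \eqref{E-order}, $R^2$ is Lipschitz with constant $6/\pi$ for this norm, and (2) follows.

Item (3) is a consequence of (2), of Theorems \ref{T-main} and \ref{T-threshold}, and of dominated convergence.
\end{proof}

In the range $K_*<K<2K_*$, the mean-field limit is therefore not uniform in time, even at a stationary solution without growing modes. The transition is caused by mergers of oscillators whose frequencies differ by $O(1/N)$, and the linearized kinetic equation does not see them.

\appendix

\section{Piecewise smooth maps of degree one}\label{A-degree}

The following consequence of Brouwer's degree was used in Theorem \ref{T-integrable}.

\begin{lem}\label{L-degree}
Let a locally finite family of hyperplanes cut $\R^n$ into chambers. Let $\Phi:\R^n\to\R^n$ be continuous, with $\Phi-\mathrm{id}$ bounded. Assume that $\Phi$ is injective and $C^1$ on the closure of each chamber, and that its Jacobian has the same nonzero sign in all chambers. Then $\Phi$ is a homeomorphism.
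\end{lem}

\begin{proof}
The map $\Phi$ is proper and has degree one, so it is onto. Its fibers are finite. The image of the hyperplanes is a closed null set, and we call the other values generic. At a generic value, the degree is the number of preimages multiplied by the sign of the Jacobian. Hence the Jacobian is positive, and each generic value has exactly one preimage.

Suppose that $\Phi(x)=\Phi(x')=y$ with $x\ne x'$. Choose disjoint balls $B$ and $B'$ centered at these points, whose boundaries avoid $\Phi^{-1}(y)$. For $y'$ near $y$, the degree $\deg(\Phi,B,y')$ is constant, and for generic $y'$ it counts the preimages in $B$. Since $\Phi$ is a local diffeomorphism in the chambers, there are points arbitrarily close to $x$ with generic image. So this degree is at least one, and the same holds for $B'$. Generic values near $y$ then have two preimages, a contradiction. Thus $\Phi$ is a proper continuous bijection, and hence a homeomorphism.
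\end{proof}

\end{document}
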